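\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{Defi}[theo]{Definition}
\newcommand{\CH}{{\rm CH}}

\title{Remarks on orbits of $0$-cycles and isotropic subvarieties of hyper-K\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

This note gives a short proof of Voisin's description \cite{voisin} of the orbit filtration on the $0$-cycles of the Hilbert scheme of a $K3$ surface, and of her companion theorem on coisotropic subvarieties. In both cases, we apply Mumford's theorem and then do linear algebra in a tangent space. We work over $\mathbb{C}$, Chow groups have $\mathbb{Q}$-coefficients, subvarieties are closed and irreducible, and $\equiv$ denotes rational equivalence.

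Let $X$ be a projective hyper-K\"ahler manifold of dimension $2n$, with symplectic form $\sigma$. The orbit $O_x=\{y\in X,\ y\equiv x\}$ of a point is a countable union of subvarieties, and $\dim O_x$ is the largest of their dimensions. A subvariety contained in an orbit is called a constant cycle subvariety.

\begin{Defi}[Voisin] Put $S_iX=\{x\in X,\ \dim O_x\geq i\}$, and let $S_i\CH_0(X)$ be the span of the classes of the points of $S_iX$.
\end{Defi}

Suppose that $X=S^{[n]}$ for a projective $K3$ surface $S$, and let $o\in S$ represent the canonical $0$-cycle of Beauville and Voisin \cite{bv}. Identifying $\CH_0(X)$ with $\CH_0(S^{(n)})$, one has a second filtration
$$N_i\CH_0(X)=\langle\, [io+z],\ z\in S^{(n-i)}\,\rangle,\qquad 0\leq i\leq n,$$
modelled on that of O'Grady \cite{ogrady}. The main statement is the following result of Voisin \cite[Theorems 0.3 and 2.5]{voisin}.

\begin{theo}\label{introfilt} (Cf. Theorem \ref{theofilt}) For $X=S^{[n]}$ and $0\leq i\leq n$, one has $S_i\CH_0(X)=N_i\CH_0(X)$.
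\end{theo}

In \cite{voisin}, this is deduced from \cite[Theorem 2.1 and Variant 2.4]{voisinlaz}, which contain the difficulty. These are proved by induction on the number of points. One distinguishes whether or not a constant cycle family dominates a factor $S$. If it does, one cuts it by a constant cycle curve, and to make sure that the section is not contracted when this factor is forgotten, one first proves that constant cycle curves are Zariski dense in $S$. The later work known to us either quotes this result, as Li and Zhang do for moduli of sheaves \cite{lizhang}, or adapts the induction, as Lin \cite{lin} and Mongardi, Pacienza and Pertusi \cite{mpp} do for abelian surfaces.

Our proof needs no induction, no case distinction and no density statement. We fix one ample curve $C\subset S$ and show directly that an isotropic subvariety of dimension $d$ of $S^l$ has a point with $d$ coordinates on $C$ (Proposition \ref{propmeet}). The closest earlier argument is Voisin's second proof of the Lagrangian case $d=l$, in \cite[Lemma 2.8 and the proof following it]{voisinlaz}, and the idea of integrating a product of K\"ahler forms comes from there. What we add is that any maximal independent family of linear forms, taken from distinct factors, selects $d$ factors for which the integral is positive, whatever $d$ is. This is Lemma \ref{lelin}, a relative of the classical lemma on coordinate Lagrangian subspaces \cite[\S 41]{arnold}. Multiple points are handled by means of strata and elliptic curves, following \cite{voisinlaz} and \cite{ogrady}.

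The second result is \cite[Theorems 0.7 and 1.3]{voisin}. Recall that a subvariety $Z\subset X$ is coisotropic if $T_{Z,z}^{\perp}\subset T_{Z,z}$ at all its smooth points. If $Z$ has codimension $i$, it is algebraically coisotropic if moreover $\sigma_{\mid Z}=\phi^*\sigma_B$ for a dominant rational map $\phi:Z\dashrightarrow B$ with $\dim B=2n-2i$ and a holomorphic $2$-form $\sigma_B$ on $B$.

\begin{theo}\label{introcoiso} (Cf. Theorem \ref{theocoiso}) For any projective hyper-K\"ahler manifold $X$, a codimension $i$ subvariety contained in $S_iX$ is algebraically coisotropic, and the general fibers of $\phi$ are constant cycle subvarieties of dimension $i$.
\end{theo}

Here we start, as Voisin does, from Mumford's theorem on a family of orbits. Her proof then transports these orbits back to $Z$ through an auxiliary generically finite correspondence, identifies the resulting varieties with the leaves of a foliation, and constructs the space of leaves. We define the fibration directly, by sending a point to a piece of its orbit, so that the fibers are constant cycle by construction. This is the usual device for constructing Rosenlicht's rational quotients (see for instance \cite{bgr}).

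Section \ref{seccoiso} contains the proof of Theorem \ref{introcoiso}, and Section \ref{sechilb} that of Theorem \ref{introfilt}. They can be read independently, and neither uses a result of \cite{voisin} or \cite{voisinlaz}.

\subsection{Classical results used}

\begin{enumerate}
\item[(A)] For $Y$ smooth and projective, $\{(x,y),\ x\equiv y\}$ is a countable union of subvarieties of $Y\times Y$ (see \cite[Chapter 10]{book}). We recall that an irreducible complex variety is not a countable union of proper closed subsets.

\item[(B)] (Mumford \cite{mumford}, see also \cite[Chapter 10]{book}.) Let $f_j:M\rightarrow Y$ be finitely many morphisms from a smooth variety to a smooth projective variety, and let $m_j\in\mathbb{Z}$. If the class of $\sum_jm_jf_j(t)$ in $\CH_0(Y)$ does not depend on $t\in M$, then $\sum_jm_jf_j^*\alpha=0$ for every holomorphic $2$-form $\alpha$ on $Y$.

\item[(C)] (Bogomolov--Mumford, see \cite{morimukai} and \cite[Chapter 13]{huy}.) A projective $K3$ surface $S$ carries an effective ample divisor $C$ with rational components, and every point of $S$ lies on an irreducible curve of geometric genus $\leq1$. All points of $C$ are rationally equivalent to $o$, by the definition of the canonical $0$-cycle \cite{bv}.

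\item[(D)] The fiber of the Hilbert--Chow morphism $s:S^{[n]}\rightarrow S^{(n)}$ over a cycle supported on exactly $l$ points has dimension $n-l$ (Brian\c{c}on \cite{briancon}). The map $s_*:\CH_0(S^{[n]})\rightarrow\CH_0(S^{(n)})$ is an isomorphism (see \cite{deca}); this is the identification used to define $N_\cdot$.
\end{enumerate}

\section{Orbits and the coisotropic fibration}\label{seccoiso}

In this section, $X$ is any projective hyper-K\"ahler manifold of dimension $2n$.

\begin{theo}\label{theocoiso} Let $Z\subset S_iX$ be a subvariety of codimension $c\leq i$ in $X$. Then:

(i) One has $c=i$, and $Z$ is coisotropic.

(ii) There are a smooth projective variety $B$ of dimension $2n-2i$, a holomorphic $2$-form $\sigma_B$ on $B$, and a dominant rational map $\phi:Z\dashrightarrow B$ with $\sigma_{\mid Z}=\phi^*\sigma_B$, whose general fibers are $i$-dimensional constant cycle subvarieties of $X$.
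\end{theo}

\begin{proof} (i) By (A), the set $\{(z,y)\in Z\times X,\ z\equiv y\}$ is a countable union of subvarieties $R$. For each of them, the points $z$ whose fiber $R_z\subset X$ has dimension $\geq i$ form a closed subset of $Z$. These subsets cover $Z$, so one of them equals $Z$. Fix the corresponding $R$, and put $k=\dim R-\dim Z\geq i$.

Let $R^0\subset R_{reg}$ be the dense open set on which the first projection is a submersion to $Z_{reg}$. Let $T\subset T_{Z,z}\oplus T_{X,y}$ be the tangent space of $R$ at a point $(z,y)\in R^0$. By (B),
\begin{equation}\label{eqmum}
\sigma(u,u')=\sigma(v,v')\quad\text{for all }(u,v),\,(u',v')\in T.
\end{equation}
Put $K=\{u,\ (u,0)\in T\}$ and $K'=\{v,\ (0,v)\in T\}$, so that $K'=T_{R_z,y}$ has dimension $k$. By (\ref{eqmum}), we have $K\subset T_{Z,z}^\perp$, and the image $T/K$ of $T$ in $T_{X,y}$ is contained in $K'^\perp$. Hence
$$c\ \geq\ \dim K\ \geq\ (2n-c+k)-(2n-k)\ =\ 2k-c.$$
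As $c\leq i\leq k$, this forces $c=i=k$ and
\begin{equation}\label{eqK}
K=T_{Z,z}^\perp.
\end{equation}
Thus $T_{Z,z}^\perp\subset T_{Z,z}$ for general $z$, and by continuity for all $z\in Z_{reg}$.

(ii) Over a dense open set $U\subset Z_{reg}$, the family $R$ is flat, its fibers are reduced, and $R^0$ is dense in each fiber. Consider the morphism
$$\phi_0:U\rightarrow {\rm Hilb}(X),\qquad z\mapsto [R_z].$$
If $R_z=R_{z'}$, then $z\equiv z'$. So each fiber of $\phi_0$ lies in an orbit.

For $u\in T_{Z,z}$, the vector $d\phi_0(u)$ is a section of the normal sheaf of $R_z$ in $X$. At a point $y$ with $(z,y)\in R^0$, its value is the class of $v$ in $T_{X,y}/K'$, where $(u,v)\in T$ is any lift of $u$. This class is zero exactly when $u\in K$, that is, by (\ref{eqK}), when $u\in T_{Z,z}^\perp$. Since these points $y$ are dense in the reduced scheme $R_z$, we get
\begin{equation}\label{eqker}
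{\rm Ker}\,d\phi_0=T_Z^\perp\quad\text{on }U.
\end{equation}
Stein factorization and resolution of singularities turn $\phi_0$ into a surjective morphism $\phi:\widetilde Z\rightarrow B$ of smooth projective varieties with connected fibers, where $\tau:\widetilde Z\rightarrow Z$ is birational. By (\ref{eqker}), the general fiber has dimension $i$, so $\dim B=2n-2i$. This fiber is irreducible, and a dense open subset of it maps into an orbit. By (A), the whole fiber does.

Finally, over the open set of $B$ above which $\phi$ is smooth, (\ref{eqker}) shows that $\tau^*\sigma$ is a section of $\phi^*\Omega_B^2$. The fibers being compact and connected, it is of the form $\phi^*\sigma_B$. The form $\sigma_B$ extends holomorphically to $B$, because a nonzero multiple of it is the trace of $\tau^*\sigma$ on a desingularized multisection of $\phi$.
\end{proof}

\section{The case of Hilbert schemes of $K3$ surfaces}\label{sechilb}

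The proof of Theorem \ref{introfilt} rests on the following lemma.

\begin{lemm}\label{lelin} Let $(V_j,\sigma_j)$, $1\leq j\leq l$, be symplectic vector spaces of dimension $2$, and let $T\subset\bigoplus_jV_j$ be isotropic for $\sum_j\sigma_j$. Then there are a subset $J\subset\{1,\ldots,l\}$ and linear forms $\lambda_j\in V_j^*$, one for each $j\in J$, whose restrictions to $T$ are a basis of $T^*$.
\end{lemm}

\begin{proof} Take a maximal family $(\lambda_j)_{j\in J}$, with $\lambda_j\in V_j^*$, which is linearly independent on $T$. We have to show that a vector $t=(t_1,\ldots,t_l)\in T$ killed by all the $\lambda_j$ is zero.

For $j\notin J$, maximality says that every form in $V_j^*$ is, on $T$, a combination of the chosen ones. So $t_j=0$. For $j\in J$, the vector $t_j$ lies on the line ${\rm Ker}\,\lambda_j$, so $\sigma_j(t_j,\cdot)=a_j\lambda_j$ for some scalar $a_j$. As $T$ is isotropic,
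$$0=\sum_j\sigma_j(t_j,\cdot)_{\mid T}=\sum_{j\in J}a_j\lambda_{j\mid T}.$$
Hence all the $a_j$ vanish, and $t=0$.
\end{proof}

Let now $S$ be a projective $K3$ surface with symplectic form $\sigma_S$, and fix a curve $C$ as in (C).

\begin{prop}\label{propmeet} Let $m_1,\ldots,m_l$ be positive integers, and let $Y\subset S^l$ be a subvariety of dimension $d$ such that the class of $\sum_jm_jx_j$ in $\CH_0(S)$ is the same for all $(x_1,\ldots,x_l)\in Y$. Then some point of $Y$ has at least $d$ coordinates on $C$.
\end{prop}

\begin{proof} By (B), the tangent space of $Y$ at a smooth point $y=(y_1,\ldots,y_l)$ is isotropic for $\sum_jm_j\,pr_j^*\sigma_S$. Lemma \ref{lelin} gives a set $J$ of $d$ indices and forms $\lambda_j\in T_{S,y_j}^*$, $j\in J$, restricting to a basis of $T_{Y,y}^*$.

Let $\omega$ be a K\"ahler form of class $[C]$. The top degree form $\bigwedge_{j\in J}pr_j^*\omega$ on $Y_{reg}$ is nonnegative, being a product of semipositive $(1,1)$-forms. It is positive at $y$, since $\omega\geq\epsilon\sqrt{-1}\,\lambda_j\wedge\overline{\lambda}_j$ at $y_j$ for small $\epsilon>0$. Therefore
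$$[Y]\cdot\prod_{j\in J}pr_j^*[C]=\int_{Y_{reg}}\bigwedge_{j\in J}pr_j^*\omega>0,$$
and $Y$ meets $\bigcap_{j\in J}pr_j^{-1}(C)$.
\end{proof}

Adding a fixed effective cycle is a morphism between symmetric products. So the class of a point $z+z'$ of $S^{(a+b)}$ does not change when $z$ is replaced by a rationally equivalent point of $S^{(a)}$. In particular, any point of $C$ occurring in a cycle can be replaced by $o$. The next lemma takes care of multiple points.

\begin{lemm}\label{lemult} For any $x\in S$ and $m\geq1$, there is a point $y\in S$ such that $mx\equiv y+(m-1)o$ as points of $S^{(m)}$.
\end{lemm}

\begin{proof} By (C), $x$ lies on an irreducible curve $E$ of geometric genus $\leq1$, which meets the ample curve $C$ in some point $c$. Lift $x,c$ to points $\tilde x,\tilde c$ of the normalization of $E$. By Riemann--Roch, the linear system $|m\tilde x|$ contains a divisor $\tilde y+(m-1)\tilde c$. This linear system is a projective space mapping to $S^{(m)}$, so $mx\equiv y+(m-1)c\equiv y+(m-1)o$, where $y$ is the image of $\tilde y$.
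\end{proof}

We can now prove Theorem \ref{introfilt}, in a form which describes the set $S_iX$ itself.

\begin{theo}\label{theofilt} Let $X=S^{[n]}$ and $0\leq i\leq n$. A point $x\in X$ belongs to $S_iX$ if and only if $s(x)\equiv io+z$ in $S^{(n)}$ for some $z\in S^{(n-i)}$. Consequently $S_i\CH_0(X)=N_i\CH_0(X)$.
\end{theo}

\begin{proof} If $s(x)\equiv io+z$, then by (D) the orbit $O_x$ contains $s^{-1}(C^{(i)}+z)$, which has dimension $\geq i$.

Conversely, let $W\subset O_x$ be a subvariety of dimension $\geq i$, and let $m_1,\ldots,m_l$ be the multiplicities of the cycle $s(w)$ for general $w\in W$. Then $s(W)$ lies in the image, which is closed, of
$$\mu:S^l\rightarrow S^{(n)},\qquad (x_1,\ldots,x_l)\mapsto\sum_jm_jx_j.$$
Choose a subvariety $Y\subset S^l$ with $\mu(Y)=s(W)$. By (D),
$$\dim Y\geq\dim s(W)\geq i-(n-l).$$
The universal subscheme is a correspondence from $X$ to $S$ sending $w$ to the cycle $s(w)$, so the cycles parameterized by $s(W)$ all have the same class in $\CH_0(S)$. Proposition \ref{propmeet} thus provides a point $(x_1,\ldots,x_l)\in Y$ with $r\leq l-\dim Y\leq n-i$ coordinates outside $C$, say $x_1,\ldots,x_r$. Applying Lemma \ref{lemult} to these, and replacing the others by $o$, we get in $S^{(n)}$
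$$s(x)\equiv\sum_jm_jx_j\equiv y_1+\ldots+y_r+(n-r)o.$$
As $n-r\geq i$, the right hand side is of the form $io+z$.

The equality of the filtrations follows by taking spans, since $s$ is surjective.
\end{proof}

\begin{rema}{\rm Taking all $m_j=1$ in Proposition \ref{propmeet} recovers \cite[Theorem 2.1]{voisinlaz}, and hence Voisin's characterization of O'Grady's filtration on $\CH_0(S)$ by the dimension of orbits.}
\end{rema}

\begin{rema}{\rm Lemma \ref{lemult} is needed because $s(W)$ itself may miss $C^{(i)}+S^{(n-i)}$ for every constant cycle curve $C$. This happens for the rational curve $W=s^{-1}(2x)\subset S^{[2]}$ when $x\not\equiv o$. For subvarieties contracted by $s$, the intersection statement quoted in the proof of \cite[Theorem 2.5]{voisin} should therefore be read up to rational equivalence in $S^{(n)}$, which is what Theorem \ref{theofilt} provides.}
\end{rema}

\end{document}
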